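\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\ito}{\int_0^t\!\!\int_{\Omega}}
\newcommand{\ci}{c^{\infty}}
\newcommand{\eps}{\varepsilon}

\title[Coagulation-fragmentation systems with diffusion]{Critical mass and convergence to equilibrium of coagulation-fragmentation systems with diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the large time limit of discrete coagulation-fragmentation systems with spatial diffusion and detailed balance, for large data and in any dimension. If the mass does not exceed the critical mass, solutions converge strongly to the equilibrium with the same mass. Otherwise they converge componentwise to the critical equilibrium, and exactly the excess mass escapes to infinite cluster size. The diffusion coefficients may decay like any power of the size. In particular, the result covers the Becker--D\"oring system and Smoluchowski's kernel with Stokes--Einstein diffusivities.

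The proof combines an indirect diffusion effect, by which the monomers control the mass of all other clusters, with a-priori bounds growing just slowly enough for a time-dependent entropy method. For subcritical mass we obtain an algebraic rate. For the Becker--D\"oring system we improve it to exponential convergence in $L^\infty(\Omega)$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main results}

This paper is concerned with the large time behaviour of the infinite reaction-diffusion system
\begin{equation}\label{S}\tag{S}
\begin{cases}
\partial_t c_i-d_i\Delta c_i=R_i(c):=\dfrac12\displaystyle\sum_{j=1}^{i-1}W_{j,i-j}-\sum_{j=1}^\infty W_{ij}, &\quad x\in\Omega,\quad\ \,t>0,\quad i\ge1,\\
\nabla c_i\cdot\overrightarrow{n}=0, &\quad x\in\partial\Omega,\quad t>0,\quad i\ge1,\\
c_i(x,0)=c_{i,0}(x), &\quad x\in\Omega,\quad i\geq 1,
\end{cases}
\end{equation}
where $W_{ij}=a_{ij}c_ic_j-b_{ij}c_{i+j}$. The unknown $c_i\geq0$ is the concentration of clusters made of $i$ monomers, and $W_{ij}$ is the net rate of the reversible reaction $(i)+(j)\leftrightharpoons(i+j)$. The domain $\Omega\subset\mathbb R^n$, $n\geq1$, is bounded, connected and smooth, and is normalised by $|\Omega|=1$. We impose the following conditions, with constants $K\ge1$, $\gamma\ge0$ and $\lambda\in[0,1)$.
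\begin{itemize}
\item[(i)] The diffusion coefficients are bounded and decay at most polynomially:
\begin{equation}\label{D}\tag{D}
K^{-1}i^{-\gamma}\le d_i\le K.
\end{equation}
\item[(ii)] The coagulation rates grow sublinearly, and every cluster reacts with the monomers:
\begin{equation}\label{G}\tag{G}
0\le a_{ij}=a_{ji}\le K(d_i+d_j)(i+j)^\lambda,\qquad a_{i1}\ge K^{-1}i^\lambda .
\end{equation}
\item[(iii)] Detailed balance holds. That is, there are $Q_i>0$ with $Q_1=1$ such that
\begin{equation}\label{B}\tag{B}
a_{ij}Q_iQ_j=b_{ij}Q_{i+j},\qquad q_i:=\frac{Q_i}{Q_{i+1}}\longrightarrow z_s\in(0,\infty)\quad\text{as } i\to\infty.
\end{equation}
\end{itemize}
Two classical models satisfy \eqref{D} and \eqref{G}. The first is Smoluchowski's model of Brownian coagulation, in which $d_i=i^{-1/3}$ and $a_{ij}=(d_i+d_j)(i^{1/3}+j^{1/3})$. The second is the \emph{Becker--D\"oring system}, in which $a_{ij}=0$ for $i,j\ge2$ and $a_{i1}$ is comparable to $i^\lambda$; there any coefficients obeying \eqref{D} are allowed.

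The mass density and its diffusive counterpart are
\[
\rho=\sum_i ic_i,\qquad w=\sum_i id_ic_i .
\]
Throughout, the initial data are nonnegative, with $\rho_0:=\sum_i ic_{i,0}\in L^2(\Omega)$ and total mass $m:=\io\rho_0\,dx>0$. The natural phase space $X$ consists of the sequences with $\|c\|_X:=\sum_ii\|c_i\|_{L^1(\Omega)}<\infty$.

By \eqref{B}, the constant sequence $(Q_iy^i)_{i\geq1}$ balances every reaction for each $y\geq0$. Its mass is $F(y):=\sum_iiQ_iy^i$, a power series with radius of convergence $z_s$. The number $m_s:=F(z_s)\in(0,\infty]$ is the \emph{critical mass}. It is finite in models of nucleation, where $Q_iz_s^i$ decays like a stretched exponential. We define $z\in(0,z_s]$ and the equilibrium $\ci$ by
\[
F(z)=\min\{m,m_s\},\qquad \ci_i=Q_iz^i .
\]
With $h(a|b)=a\ln(a/b)-a+b$, the relative entropy and the entropy production are
\[
E[c]=\sum_i\io h(c_i|\ci_i)\,dx,\qquad
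D[c]=4\sum_id_i\io|\nabla\sqrt{c_i}|^2dx+\frac12\sum_{i,j:\,a_{ij}>0}\io W_{ij}\ln\frac{a_{ij}c_ic_j}{b_{ij}c_{i+j}}\,dx .
\]
Since $|\ln \ci_i|\le Ci$ and $\rho_0\in L^2(\Omega)$, the initial entropy is finite.

By a \emph{solution} of \eqref{S} we mean a nonnegative $c\in C([0,\infty);X)$, with $\rho w\in L^1(\Omega\times(0,T))$ for all $T$, which has the following three properties. First, each $c_i$ satisfies its equation in the sense of Duhamel's formula in $L^1(\Omega)$. This is meaningful because $|R_i(c)|\le C_i(1+w)\rho$. Secondly, mass is locally conserved:
\begin{equation}\label{M}\tag{M}
\io(\rho(t)-\rho_0)\zeta\,dx=\ito w\Delta\zeta\,dxds\qquad\text{for } t\geq 0 \text{ and }\zeta\in C^2(\overline\Omega)\text{ with }\nabla\zeta\cdot\overrightarrow n=0 .
\end{equation}
Thirdly, there is a set $\mathcal T\subset[0,\infty)$, containing $0$ and almost every positive time, such that
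\begin{equation}\label{E}\tag{E}
E[c(t)]+\int_s^tD[c(t')]\,dt'\le E[c(s)]\qquad\text{for all } s\in\mathcal T,\ t\ge s .
\end{equation}
The construction of weak solutions is well understood \cite{LM02a,CDF10}. In Section \ref{sec:ex} we check that it also provides \eqref{M} and \eqref{E}.

\begin{theorem}\label{thm:ex}
Under \eqref{D}, \eqref{G} and \eqref{B}, system \eqref{S} has a global solution for every nonnegative initial datum with $\rho_0\in L^2(\Omega)$.
\end{theorem}

Mass is conserved at finite times, but it may be lost to ever larger clusters as $t\to\infty$. The entropy does not prevent this, since it grows only linearly in the cluster size. Our first main result says that mass is lost only when no equilibrium can hold it.

\begin{theorem}[Identification of the limit]\label{thm:main}\hfill\\
Assume \eqref{D}, \eqref{G}, \eqref{B} and $\rho_0\in L^2(\Omega)$. Every solution of \eqref{S} satisfies $E[c(t)]\to0$ as $t\to\infty$, and the following alternative holds.
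\begin{itemize}
\item[(a)] If $m\le m_s$, then $c(t)$ converges in $X$ to the equilibrium with mass $m$.
\item[(b)] If $m>m_s$, then $c_i(t)\to Q_iz_s^i$ in $L^1(\Omega)$ for every $i$, while $\|c(t)-\ci\|_X\to m-m_s$.
\end{itemize}
\end{theorem}

For the spatially homogeneous Becker--D\"oring equations this alternative is the theorem of Ball, Carr and Penrose \cite{BCP86,BC88}. It was extended to homogeneous coagulation-fragmentation equations by Carr and da Costa \cite{CdC94} and by Ca\~nizo \cite{Can07}. The study of the large time behaviour with diffusion was begun by Collet and Poupaud \cite{CP98} and by Lauren\c{c}ot and Wrzosek \cite{LW98}; see \cite{LM02b} for continuous sizes. These works use the entropy and compactness to show that solutions approach equilibria. Such an argument does not by itself determine the mass of the limit when $z_s<\infty$. Quantitative results are available for the Aizenman--Bak model in one space dimension \cite{CDF08,DF10}, which has no finite critical mass. To our knowledge, the alternative in Theorem \ref{thm:main} was open for large data and size-dependent diffusion, even for the Becker--D\"oring system.

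Below the critical mass the convergence can be quantified.

\begin{theorem}[Algebraic convergence]\label{thm:alg}\hfill\\
In the setting of Theorem \ref{thm:main}, let $m<m_s$ and $M_0:=\sum_ii^{2-\lambda}\io c_{i,0}\,dx<\infty$. Then
\[
E[c(t)]+\|c(t)-\ci\|_X^2\le C(1+t)^{-\kappa}\qquad\text{for all }t\ge0,
\]
where $C,\kappa>0$ depend only on $\Omega$, the coefficients, $m$, $\|\rho_0\|_{L^2(\Omega)}$ and $M_0$.
\end{theorem}

\begin{theorem}[Exponential convergence for the Becker--D\"oring system]\label{thm:exp}\hfill\\
Assume \eqref{D}, \eqref{G} and \eqref{B}, with $a_{ij}=0$ for $i,j\ge2$ and $a_{i+1,1}/a_{i1}\to1$. Let $m<m_s$, $\rho_0\in L^\infty(\Omega)$ and $\sum_ie^{\mu i^{1-\lambda}}\io c_{i,0}\,dx<\infty$ for some $\mu>0$. Then for every solution there are $C,\omega>0$ such that
\[
E[c(t)]+\sum_ii\,\|c_i(t)-\ci_i\|_{L^\infty(\Omega)}\le Ce^{-\omega t}\qquad\text{for all }t\ge1 .
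\]
\end{theorem}

For comparison, the rate obtained in \cite{Can07} for homogeneous coagulation-fragmentation equations is logarithmic. For the homogeneous Becker--D\"oring equations with exponentially decaying data, Jabin and Niethammer \cite{JN03} proved a stretched exponential rate and Ca\~nizo and Lods \cite{CL13} an exponential one; see also \cite{CEL17}.

\medskip
Our strategy comes from the work of Fellner, Latos and Tang \cite{FLT} on a single reversible reaction with porous medium diffusion. They make up for degenerate diffusion of some species by an \emph{indirect diffusion effect}, passed on from the other species by the reaction. They then use a \emph{time-dependent} entropy-entropy production inequality, whose constant deteriorates with a growing a-priori bound but has a divergent time integral. The resulting slow convergence removes the degeneracy and is upgraded afterwards. Related uses of time-dependent inequalities can be found in \cite{TV00,FT18}.

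In \eqref{S} the degenerate species are the large clusters. They evaporate where $c_1<z_s$. The difficulty is that they could survive on a small set on which $c_1\ge z_s$. Neither their own diffusion nor the reactions produce enough entropy to exclude this. We therefore use the potential $U$ given by $-\Delta U=\rho-m$. If $\chi$ is a cut-off function which selects the high monomer concentrations, then
\[
\io\rho\,\chi(\sqrt{c_1})\,dx=m\io\chi(\sqrt{c_1})\,dx+\io\nabla U\cdot\nabla\chi(\sqrt{c_1})\,dx\le C\big(D+\|\nabla U\|_{L^2}\sqrt D\big).
\]
In this way the diffusion of the monomers bounds the mass of \emph{all} clusters on the dangerous set. A duality estimate gives $\|\nabla U(t)\|_{L^2}^2\le C(1+t)$. This is just sufficient, because $D$ is integrable in time and so $tD\to0$ along a sequence. For subcritical mass, the growth of the a-priori bounds is in turn controlled by $E$, which leads to Theorem \ref{thm:alg}. For Theorem \ref{thm:exp} we use $U$ once more, as a weight in a Lyapunov functional: it decreases at those points where large clusters are able to grow.

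The duality method is described in \cite{Pie10}. It was applied to coagulation in \cite{CDF10}, and a closely related estimate, with the weights $d_i+d_j$ of \eqref{G}, is due to Hammond and Rezakhanlou \cite{HR07}. Playing the linear growth of the moment of order $2-\lambda$ against the integrability of $D$ is Ca\~nizo's idea \cite{Can07}. The comparison with the local equilibrium $(Q_ic_1^i)$ goes back to \cite{JN03}. Our contributions are the two uses of $U$ and the feedback between $E$ and the a-priori bounds.

\begin{remark}
Uniqueness of solutions is neither claimed nor used. We do not determine the best exponent $\kappa$, and we obtain no rate for $m\ge m_s$.
\end{remark}

\noindent{\bf Notation:}
\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, $\overline f=\io f\,dx$ and $\Omega_T=\Omega\times(0,T)$. The Neumann heat semigroup is $P_s=e^{s\Delta}$. We often omit $dx$ and $ds$, and write $E(t)$ and $D(t)$ along a solution.
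\item We set $\beta=1-\lambda\in(0,1]$. For real $N\geq1$, the mass beyond size $N$ is $\tau_N=\sum_{i>N}i\,\overline{c_i}$.
\item The positive constants $C$ and $\sigma$ may change from line to line. They do not depend on time or, unless indicated, on $i$ and the parameters $L$, $N$, $\eps$ below.
\end{itemize}

\medskip
\noindent{\bf Organisation of the paper:} Section \ref{sec:apriori} contains the a-priori bounds. Theorems \ref{thm:main} and \ref{thm:alg} are proved in Section \ref{sec:conv}, Theorem \ref{thm:exp} in Section \ref{sec:BD}, and Theorem \ref{thm:ex} in Section \ref{sec:ex}.

\section{Slowly growing a-priori bounds}\label{sec:apriori}

Let $c$ be a solution. By \eqref{M}, $\overline\rho(t)=m$ for all $t$. Moreover, $w\in L^2(\Omega_T)$ since $w\le K\rho$. Let $U_0$ solve the Neumann problem $-\Delta U_0=\rho_0-m$ with $\overline{U_0}=0$, and put
\begin{equation}\label{defU}
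U(t)=U_0+\int_0^t(\overline w-w)\,ds .
\end{equation}

\begin{lemma}[Duality estimate]\label{lem:dual}
For every $t\ge0$ we have $U(t)\in H^1(\Omega)$,
\begin{equation}\label{pot}
\io(\rho(t)-m)\zeta=\io\nabla U(t)\cdot\nabla\zeta\qquad\text{for all }\zeta\in H^1(\Omega)\cap L^\infty(\Omega),
\end{equation}
and
\begin{equation}\label{dual}
\frac12\|\nabla U(t)\|^2+\ito\rho w\le\frac12\|\nabla U_0\|^2+m\int_0^t\overline w\le C(1+t).
\end{equation}
\end{lemma}
\begin{proof}
Let $s>0$. Test functions of the form $P_s\zeta$ in \eqref{M} show that $-\Delta P_sU=P_s\rho-m$. Hence
\[
\frac12\frac{d}{dt}\|\nabla P_sU\|^2=\io(P_s\rho-m)(\overline w-P_sw)=m\overline w-\io P_s\rho\,P_sw .
\]
We integrate in time and let $s\to0$. Since $P_s\rho\,P_sw\ge0$, Fatou's lemma and weak lower semicontinuity give \eqref{dual}. Identity \eqref{pot} holds for $P_s\zeta$, and $P_s\zeta\to\zeta$ in $H^1(\Omega)$ with $\|P_s\zeta\|_\infty\le\|\zeta\|_\infty$. Thus it holds for $\zeta$.
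\end{proof}

\begin{lemma}[Growth of clusters]\label{lem:tail}
Let $1\le L\le N$ and $\theta_i=\min\{\max\{i,L\},N\}^\beta$. Then
\begin{equation}\label{mom}
\sum_ii\theta_i\overline{c_i}(t)\le\sum_ii\theta_i\overline{c_{i,0}}+K\ito\sum_{i+j>L}ij(d_i+d_j)c_ic_j .
\end{equation}
In particular,
\begin{equation}\label{tail}
\tau_N(t)\le\sum_ii\min\{i/N,1\}^\beta\,\overline{c_{i,0}}+C(1+t)N^{-\beta}.
\end{equation}
\end{lemma}
\begin{proof}
The sequence $\varphi_i=i(\theta_i-N^\beta)$ has finite support, and by symmetry
\[
\sum_i\varphi_iR_i=\frac12\sum_{i,j}(\varphi_{i+j}-\varphi_i-\varphi_j)W_{ij}=\sum_{i,j}i(\theta_{i+j}-\theta_i)W_{ij}.
\]
The difference $\theta_{i+j}-\theta_i$ vanishes for $i+j\le L$. In all cases it lies between $0$ and $(i+j)^\beta-i^\beta\le j(i+j)^{-\lambda}$. We drop the fragmentation terms and use \eqref{G} and the conservation of mass to get \eqref{mom}. For \eqref{tail}, take $L=1$, note that $\sum_{i,j}ij(d_i+d_j)c_ic_j=2\rho w$, and apply \eqref{dual}.
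\end{proof}

These bounds suffice for Theorem \ref{thm:main}. For subcritical mass they improve as the entropy decays. We write $w_\infty=\sum_iid_i\ci_i$ and
\[
H=\sum_ih(c_i|\ci_i),\quad g_i=|c_i-\ci_i|,\quad g=\sum_iig_i,\quad g^d=\sum_iid_ig_i,\quad g^-=\sum_ii(\ci_i-c_i)_+ .
\]
If $m<m_s$, then $z<z_s$, and we fix $\hat z\in(z,z_s)$. Note that $Q_iy^i$ decays exponentially in $i$ for every $y<z_s$.

\begin{lemma}[A pointwise Csisz\'ar--Kullback--Pinsker inequality]\label{lem:ckp}
Let $m<m_s$. For all $L\ge0$,
\begin{equation}\label{ckp}
\sum_{i>L}ig_i\le C\big(H+e^{-\sigma L}\sqrt H\big),\qquad g^-\le C\min\{1,\sqrt H\}.
\end{equation}
\end{lemma}
\begin{proof}
Put $\hat c_i=eQ_i\hat z^i$. If $c_i\ge\hat c_i$, then
\[
h(c_i|\ci_i)\ge c_i\big(\ln(c_i/\ci_i)-1\big)\ge ig_i\ln(\hat z/z).
\]
Otherwise $h(a|b)\ge(\sqrt a-\sqrt b)^2$ gives $g_i\le2(\hat c_i\,h(c_i|\ci_i))^{1/2}$. Summation proves the first bound. Only the second case contributes to $g^-$, and $g^-\le m$.
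\end{proof}

\begin{lemma}[Growth controlled by the entropy]\label{lem:Y}
Under the assumptions of Theorem \ref{thm:alg},
\[
Y(t):=1+\|\nabla U(t)\|^2+\sum_ii^{1+\beta}\overline{c_i}(t)\le C\Big(1+\ln(1+t)+\int_0^tE\Big).
\]
\end{lemma}
\begin{proof}
We have $\rho-m=g-2g^-$ and $w-w_\infty=g^d-2\tilde g$, where $0\le\tilde g\le Kg^-$ and $g^d\le Kg$. By \eqref{ckp},
\[
(\rho-m)(w-w_\infty)\ge gg^d-4Kgg^-\ge gg^d-CH .
\]
The integral of the left hand side over $\Omega$ equals $\io\rho w-m\overline w$. Therefore \eqref{dual} yields
\begin{equation}\label{dual2}
\frac12\|\nabla U(t)\|^2+\ito gg^d\le C+C\int_0^tE .
\end{equation}
Next we use $c_i\le\ci_i+g_i$ and the fact that $i+j>L$ forces $i>L/2$ or $j>L/2$. With \eqref{ckp} this gives
\[
\sum_{i+j>L}ij(d_i+d_j)c_ic_j\le2gg^d+C\sum_{i>L/2}ig_i+Ce^{-\sigma L}(1+g)\le2gg^d+C(H+e^{-\sigma L}).
\]
We insert this into \eqref{mom}, let $N\to\infty$ and apply \eqref{dual2}:
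\[
\sum_ii^{1+\beta}\overline{c_i}(t)\le M_0+mL^\beta+C\Big(1+te^{-\sigma L}+\int_0^tE\Big).
\]
It remains to choose $L=1+\sigma^{-1}\ln(1+t)$.
\end{proof}

\section{Convergence to equilibrium}\label{sec:conv}

The lemmas of this section concern a solution at a fixed time at which $D<\infty$. We set
\[
A_i=\sqrt{c_i},\qquad y=\big(\overline{A_1}\big)^2,\qquad r_i=A_{i+1}-\frac{A_1A_i}{\sqrt{q_i}} .
\]
We keep only the reactions with $j=1$ in $D$, for which $b_{i1}=a_{i1}q_i$. The inequality $(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$, the lower bound in \eqref{G} and Poincar\'e's inequality then give
\begin{equation}\label{Dlow}
\|A_1-\sqrt y\|^2+\sum_id_i\|\nabla A_i\|^2+\sum_ii^\lambda\|r_i\|^2\le CD .
\end{equation}

The next lemma is the key estimate. It uses the diffusion of the monomers only.

\begin{lemma}[Indirect diffusion through the monomers]\label{lem:ind}\hfill\\
Let $0<z_1<z_s$. There are $C,\sigma>0$, depending on $z_1$, such that if $y\le z_1$, then for all $N\ge1$
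\[
\sum_ii\,\big\|A_i-\sqrt{Q_iy^i}\big\|^2\le C\,\Xi_N,\qquad\text{where}\quad \Xi_N:=N^\beta D+\|\nabla U\|\sqrt D+\tau_N+e^{-\sigma N}.
\]
\end{lemma}
\begin{proof}
Fix $z_2\in(z_1,z_s)$ and let $\Gamma=\{x\in\Omega:c_1(x)\le z_2\}$.

\medskip
\noindent{\bf Step 1 (Outside $\Gamma$).} The function
\[
\chi(s)=\min\Big\{1,\frac{(s-\sqrt{z_1})_+^2}{(\sqrt{z_2}-\sqrt{z_1})^2}\Big\}
\]
is bounded and Lipschitz, and $\chi(A_1)=1$ outside $\Gamma$. As $y\le z_1$, we have $\chi(A_1)\le C(A_1-\sqrt y)^2$. Hence $|\Omega\setminus\Gamma|\le\io\chi(A_1)\le CD$. Taking $\zeta=\chi(A_1)$ in \eqref{pot}, we find
\[
\int_{\Omega\setminus\Gamma}\rho\le m\io\chi(A_1)+\io\nabla U\cdot\nabla\chi(A_1)\le CD+C\|\nabla U\|\sqrt D .
\]
Since $\sum_ii(A_i-\sqrt{Q_iy^i})^2\le\rho+F(z_1)$, the set $\Omega\setminus\Gamma$ contributes at most $C\,\Xi_N$.

\medskip
\noindent{\bf Step 2 (Inside $\Gamma$).} The differences $\xi_i=A_i-\sqrt{Q_i}A_1^i$ satisfy
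\begin{equation}\label{rec}
\xi_1=0,\qquad \xi_{i+1}=\frac{A_1}{\sqrt{q_i}}\,\xi_i+r_i .
\end{equation}
On $\Gamma$ the factor in front of $\xi_i$ is at most $\sqrt{z_2/q_i}$, which converges to a number less than $1$. So there is $\vartheta<1$ with $|\xi_i|\le C\sum_{j<i}\vartheta^{i-j}|r_j|$ on $\Gamma$. Using $i\le j(1+i-j)$ and Young's inequality for convolutions of sequences, we get $\sum_ii^\lambda\xi_i^2\le C\sum_ii^\lambda r_i^2$. Consequently, on $\Gamma$,
\[
\sum_ii\xi_i^2\le CN^\beta\sum_ii^\lambda r_i^2+\sum_{i>N}i\,(c_i+Q_iz_2^i).
\]
The mean value theorem gives, also on $\Gamma$,
\[
\sum_iiQ_i\big(A_1^i-y^{i/2}\big)^2\le(A_1-\sqrt y)^2\sum_ii^3Q_iz_2^{i-1}.
\]
We integrate the last two inequalities over $\Gamma$ and conclude by \eqref{Dlow}.
\end{proof}

To return to the entropy, we use the decomposition
\begin{equation}\label{add}
E=\sum_i\io c_i\ln\frac{c_i}{\overline{c_i}}+\sum_ih(\overline{c_i}|\ci_i)
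\end{equation}
and the elementary bounds
\begin{equation}\label{elem}
h(a|b)\le C\Big(1+\ln_+\frac ab\Big)(\sqrt a-\sqrt b)^2,\qquad h(a|b)\le a(\ln_+a+|\ln b|)+b .
\end{equation}
For large clusters, the small diffusion coefficients enter only through their logarithm.

\begin{lemma}[Logarithmic Sobolev inequalities]\label{lem:lsi}
There is $C=C(\Omega)$ such that, for all $\delta>0$,
\begin{equation}\label{lsi}
\io c_i\ln\frac{c_i}{\overline{c_i}}\le\delta\|\nabla A_i\|^2+C(1+|\ln\delta|)\,\overline{c_i}.
\end{equation}
Moreover, for all $L\ge1$,
\begin{equation}\label{lsi2}
\sum_i\io c_i\ln\frac{c_i}{\overline{c_i}}\le CL^\gamma D+C\sum_{i>L}(1+\ln i)\,\overline{c_i}.
\end{equation}
\end{lemma}
\begin{proof}
Choose $p>2$ with $H^1(\Omega)\subset L^p(\Omega)$. By Jensen's inequality for the probability density $c_i/\overline{c_i}$,
\[
\io c_i\ln\frac{c_i}{\overline{c_i}}\le\frac p{p-2}\,\overline{c_i}\ln\frac{\|A_i\|_p^2}{\overline{c_i}}\le C\overline{c_i}+C\overline{c_i}\ln\Big(1+\frac{\|\nabla A_i\|^2}{\overline{c_i}}\Big).
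\]
As $\ln(1+s)\le\delta's+|\ln\delta'|$ for all $s\geq0$ and $\delta'>0$, this proves \eqref{lsi}. To obtain \eqref{lsi2}, use \eqref{lsi} with $\delta=d_i$ for $i>L$, and the classical inequality $\io c_i\ln(c_i/\overline{c_i})\le C\|\nabla A_i\|^2$ for $i\le L$. Then apply \eqref{D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]\hfill

\noindent{\bf Step 1 (A sequence of times).} By \eqref{E}, $D$ is integrable on $(0,\infty)$. Since $1/t$ is not integrable at infinity, there are $t_k\in\mathcal T$ with $t_k\to\infty$ and $t_kD(t_k)\to0$. Choose $N_k\ge1$ such that $t_kN_k^{-\beta}\to0$ and $N_k^\beta D(t_k)\to0$. Then \eqref{dual}, \eqref{tail} and dominated convergence show that
\begin{equation}\label{Xi0}
N_k^\beta D(t_k)+\|\nabla U(t_k)\|\sqrt{D(t_k)}+\tau_{N_k}(t_k)\longrightarrow0 .
\end{equation}
Since $y\le m$, we may assume that $y(t_k)\to y_*$. By \eqref{Dlow} and induction on $i$, we have $A_i(t_k)\to\sqrt{Q_iy_*^i}$ in measure. As $\|\nabla A_i(t_k)\|\to0$, this convergence also holds in $L^2(\Omega)$. Fatou's lemma gives $F(y_*)\le m$, and hence $y_*\le z_s$.

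\medskip
\noindent{\bf Step 2 (Identification of $y_*$).} If $y_*=z_s$, then $m_s\le m$, and so $z=z_s=y_*$.

If $y_*<z_s$, we apply Lemma \ref{lem:ind} with $z_1\in(y_*,z_s)$. By \eqref{Xi0}, $\sum_ii\|A_i(t_k)-\sqrt{Q_iy_*^i}\|^2\to0$. The Cauchy--Schwarz inequality then gives $c(t_k)\to(Q_iy_*^i)_i$ in $X$. Thus $F(y_*)=m$, and again $y_*=z$.

\medskip
\noindent{\bf Step 3 (Decay of the entropy).} We now know that $\overline{c_i}(t_k)\to\ci_i$ for each $i$. By \eqref{add}, \eqref{elem} and \eqref{lsi2}, for every $L$,
\[
\limsup_{k\to\infty}E(t_k)\le C\limsup_{k\to\infty}\sum_{i>L}\big(1+\ln i+|\ln\ci_i|\big)\overline{c_i}(t_k)+\sum_{i>L}\ci_i .
\]
The right hand side tends to $0$ as $L\to\infty$. For $z<z_s$ this holds because $|\ln\ci_i|\le Ci$ and $c(t_k)$ converges in $X$. For $z=z_s$ it holds because $\ln\ci_i=o(i)$ by \eqref{B} and the mass is bounded. Hence $E(t_k)\to0$, and \eqref{E} gives $E(t)\to0$.

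Since $\|A_i-\sqrt{\ci_i}\|^2\le E$, each $c_i(t)$ converges to $\ci_i$ in $L^1(\Omega)$. Dominated convergence yields $\io g^-(t)\to0$. Therefore
\[
\|c(t)-\ci\|_X=m-F(z)+2\io g^-(t)\longrightarrow(m-m_s)_+ ,
\]
which proves both (a) and (b).
\end{proof}

For subcritical mass, the argument can be turned into an inequality.

\begin{lemma}[A time-dependent entropy-entropy production estimate]\label{lem:eep}\hfill\\
Let $m<m_s$ and $\delta=\beta/(1+\gamma)$. For all $N\ge1$,
\begin{equation}\label{eep}
E\le C\big(N^\beta D+\|\nabla U\|\sqrt D+\tau_N+e^{-\sigma N^\delta}\big).
\end{equation}
\end{lemma}
\begin{proof}
Fix $z_1\in(\hat z,z_s)$.

\medskip
\noindent{\bf Case 1:} $y>z_1$. By \eqref{Dlow}, the set $\Gamma_0=\{c_1\ge\hat z\}$ has measure at least $1-CD$. On this set $A_{i+1}\ge\sqrt{\hat z/q_i}\,A_i-|r_i|$, and hence $A_i\ge\sqrt{Q_i\hat z^i}-C_i\sum_{j<i}|r_j|$. Since $F(\hat z)>m$, we can fix $i_0$ with $\hat m:=\sum_{i\le i_0}iQ_i\hat z^i>m$. The triangle inequality gives
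\[
\sqrt{\hat m\,|\Gamma_0|}\le\sqrt m+C\sqrt D .
\]
This forces $D\ge D_0$ for a constant $D_0>0$. Thus $E\le E(0)\le CD$.

\medskip
\noindent{\bf Case 2:} $y\le z_1$. Lemma \ref{lem:ind} and the triangle inequality give $|\sqrt m-\sqrt{F(y)}|^2\le C\,\Xi_N$. Since $m=F(z)$ and $F'\ge1$, it follows that $|y-z|^2\le C\,\Xi_N$. As $z>0$, the same bound holds for $|\sqrt y-\sqrt z|^2$. So we may replace $y$ by $z$ in Lemma \ref{lem:ind}:
\[
\sum_ii\,\big\|A_i-\sqrt{\ci_i}\big\|^2\le C\,\Xi_N .
\]
In particular $\tau_L\le C(\Xi_N+e^{-\sigma L})$ for all $L\geq1$. Next, $\ln_+(\overline{c_i}/\ci_i)\le Ci$ and $|\sqrt{\overline{c_i}}-\sqrt{\ci_i}|\le\|A_i-\sqrt{\ci_i}\|$. By \eqref{elem}, the second sum in \eqref{add} is therefore at most $C\,\Xi_N$. Together with \eqref{lsi2} we obtain
\[
E\le C\big(L^\gamma D+e^{-\sigma L}+\Xi_N\big),
\]
and we take $L=N^\delta$.
\end{proof}

We will use Gronwall's lemma in the following form. Let $\mathcal E\geq0$, let $\Theta\ge0$ be locally integrable, and let $s_0\in\mathcal T$. Then
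\begin{equation}\label{gron}
\mathcal E(t)+\int_s^t\Theta\,\mathcal E\le\mathcal E(s)\ \text{ for all } s\in\mathcal T,\ s_0\le s\le t
\quad\Longrightarrow\quad \mathcal E(t)\le\mathcal E(s_0)\,e^{-\int_{s_0}^t\Theta}.
\end{equation}
Indeed, the hypothesis implies $\mathcal E(t)(1+\int_s^t\Theta)\le\mathcal E(s)$, and one iterates this over finer and finer partitions.

\begin{proof}[Proof of Theorem \ref{thm:alg}]
With $Y$ from Lemma \ref{lem:Y}, the last two terms in \eqref{eep} are at most $CYN^{-\beta}$. Optimising over $N\ge1$ gives $E\le C(D+\sqrt{YD})$. Put
\[
\mathcal E=E+(1+t)^{-1/2},\qquad\mathcal D=D+\tfrac12(1+t)^{-3/2},\qquad Z(t)=2+\int_0^t\mathcal E\ge2(1+t)^{1/2}.
\]
The pair $(\mathcal E,\mathcal D)$ satisfies \eqref{E}. Lemma \ref{lem:Y} gives $Y\le CZ$, and clearly $(1+t)^{-1/2}\le\sqrt{Z\mathcal D}$. Hence $\mathcal E\le C(Z\mathcal D+\sqrt{Z\mathcal D})$. Since $\mathcal E$ is bounded, there is $\nu>0$ such that, almost everywhere,
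\[
\mathcal D\ge\nu\,\frac{\mathcal E^2}{Z}=\nu\,\frac{Z'}{Z}\,\mathcal E .
\]
By \eqref{gron}, $\mathcal E(t)\le\mathcal E(0)(2/Z(t))^\nu$. On the other hand, $Z(t)\ge t\,\mathcal E(t)$ by \eqref{E}. Thus $\mathcal E(t)^{1+\nu}\le Ct^{-\nu}$, which is the claimed bound on $E$ with $\kappa=\nu/(1+\nu)$. Finally, \eqref{ckp} with $L=0$ gives $\|c-\ci\|_X\le C(E+\sqrt E)$.
\end{proof}

\section{Exponential convergence for the Becker--D\"oring system}\label{sec:BD}

In this section the assumptions of Theorem \ref{thm:exp} are in force, so Theorem \ref{thm:alg} applies. Put $a_1=a_{11}/2$ and $a_i=a_{i1}$ for $i\ge2$. Then $a_i$ is comparable to $i^\lambda$. With $J_i=a_i(c_1c_i-q_ic_{i+1})$, the reaction terms are
\begin{equation}\label{BD}
R_i=J_{i-1}-J_i\quad(i\ge2),\qquad R_1=-2a_1c_1^2+a_1q_1c_2+\sum_{i\ge2}(a_{i-1}q_{i-1}-a_ic_1)c_i .
\end{equation}
Since $a_{i-1}q_{i-1}/a_i\to z_s>\hat z$, we can fix $I\ge2$ and $0<\eps_0\le\min\{1,\mu/2\}$ such that
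\begin{equation}\label{I}
e^{-\eps_0}a_{i-1}q_{i-1}\ge\hat z\,a_i\quad\text{for } i>I,\qquad\sum_ii^2e^{\eps_0i}\ci_i<\infty .
\end{equation}

We recall Kato's inequality. If $\partial_tu-d_i\Delta u=f\in L^1(\Omega_T)$ with Neumann conditions, then $\partial_tu_+-d_i\Delta u_+\le f1_{\{u>0\}}$, both in Duhamel's sense. Suppose that $f\le M$ on $\{u>0\}$ and $\|u_+\|_1\le\ell\le C$ during $[t-1,t]$. Then $\|u_+(t)\|_\infty\le C(d_is)^{-n/2}\ell+Ms$ for $0<s\le1$, and optimising in $s$ gives
\begin{equation}\label{interp}
\|u_+(t)\|_\infty\le C\big(i^{\gamma n/2}+M\big)\,\ell^{2/(n+2)} .
\end{equation}

\begin{lemma}[Pointwise bounds]\label{lem:point}
There is $p\geq0$ such that, for all $t\ge0$ and $i\geq1$,
\begin{equation}\label{Linf}
\|c_i(t)\|_\infty\le Ci^p,\qquad \sum_je^{\mu j^\beta}\overline{c_j}(t)\le Ce^{Ct}.
\end{equation}
The bounded function $\eta(t):=|\overline w(t)-w_\infty|+2K\|g^-(t)\|_\infty$ satisfies
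\begin{gather}
\eta(t)\le C\sup_{s\ge t-1}E(s)^{1/(2n+4)}\qquad\text{for }t\ge1,\label{eta}\\
\partial_tU+d_i(m-\rho)\le\eta-d_1(c_1-z)_+\qquad\text{for all } i.\label{drift}
\end{gather}
Finally, there is $C_0\ge1$ such that
\begin{equation}\label{Ubound}
0\le U(t)+C_0\le B(t):=C_0+\|U_0\|_\infty+\int_0^t\eta .
\end{equation}
\end{lemma}
\begin{proof}
\noindent{\bf Step 1 (Upper bounds).} By \eqref{BD}, $R_1\le0$ wherever $c_1$ exceeds a fixed constant. Kato's inequality therefore gives $c_1\le C$; compare \cite{LW98}. It follows that $R_i\le Ci(c_{i-1}+c_{i+1})$ for $i\ge2$.

Let $k_i(r)=\sup_t\|c_i(t)\|_r$ and $1/r-1/\tilde r=1/n$. For $s\le1$, the operator $P_{d_is}$ maps $L^r(\Omega)$ to $L^{\tilde r}(\Omega)$ with norm at most $C(d_is)^{-1/2}$. Duhamel's formula on $[(t-1)_+,t]$ yields
\[
k_i(\tilde r)\le\|\rho_0\|_\infty+Ci^{1+\gamma/2}\big(k_{i-1}(r)+k_i(r)+k_{i+1}(r)\big),\qquad i\ge2 .
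\]
Starting from $k_i(1)\le m$, we reach the first bound in \eqref{Linf} after $n$ steps.

For the second bound let $\psi_i=\exp(\mu\min\{i,N\}^\beta)$. Since $\sum_i|J_i|\le C\rho$, we may sum the equations against these bounded weights. Moreover $a_i(\psi_{i+1}-\psi_i)\le C\psi_i$, so that
\[
\sum_{i\ge2}\psi_iR_i=\psi_2J_1+\sum_{i\ge2}(\psi_{i+1}-\psi_i)J_i\le C+C\sum_{i\ge2}\psi_ic_i .
\]
We apply Gronwall's lemma and let $N\to\infty$.

\medskip
\noindent{\bf Step 2 (Lower bounds).} For $i\ge2$ we now have $|R_i|\le Ci^{p+1}$. Where $c_1<z$, the terms with $i>I$ in $R_1$ are nonnegative by \eqref{I}, and so $R_1\ge-C$ there. Thus \eqref{interp} applies to $u=\ci_i-c_i$ for every $i\ge1$. By \eqref{ckp} we may take $\ell=C\sup_{s\ge t-1}\sqrt{E(s)}$. We form the geometric mean of the resulting bound and the trivial bound $u_+\le\ci_i$, multiply by $i$ and sum. As $\ci_i$ decays exponentially, this gives $\|g^-(t)\|_\infty\le C\ell^{1/(n+2)}$. Also $|\overline w-w_\infty|\le C\sqrt E$ by \eqref{ckp}, and \eqref{eta} follows.

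\medskip
\noindent{\bf Step 3 (The potential).} We have $w-w_\infty\ge d_1(c_1-z)_+-Kg^-$ and $m-\rho\le g^-$. Together with $\partial_tU=\overline w-w$, this proves \eqref{drift} and $\partial_tU\le\eta$. The latter gives the upper bound in \eqref{Ubound}. For the lower bound we write
\[
U=P_1U+\int_0^1(P_s\rho-m)\,ds\ge P_1U-m .
\]
The function $P_1U$ is uniformly bounded, because it has mean zero and $\|\Delta P_1U\|_\infty=\|P_1\rho-m\|_\infty\le Cm$.
\end{proof}

We do not yet know that $c_1<z_s$ everywhere, so large clusters may still grow at some points. Inequality \eqref{drift} compensates for this. For $0<\eps\le\eps_0$ and $i\geq2$, let
\[
\phi_i=e^{\eps i^\beta},\qquad \Phi(s)=\sqrt{1+s^2}-1,\qquad s_i=\frac{c_i}{\ci_i}-1,\qquad v_i=\ci_i\Phi(s_i),\qquad V=\sum_{i\ge2}\phi_iv_i .
\]
Note that $v_i$ is comparable to $\min\{g_i,g_i^2/\ci_i\}$, and that $c_i\le v_i+2\ci_i$.

\begin{lemma}[A Lyapunov functional weighted by the potential]\label{lem:lyap}\hfill\\
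There are $\Lambda,\omega_0,T_0>0$ with the following property. If $T>T_0$, $0<\eps\le\eps_0$ and $\eps\Lambda B(T)\le1$, then
\[
\mathcal H_\eps:=\io\Psi V,\qquad\text{where}\quad\Psi:=1+\eps\Lambda(U+C_0)\in[1,2],
\]
satisfies, in integrated form on $[T_0,T]$,
\begin{equation}\label{lyap}
\frac d{dt}\mathcal H_\eps\le-2\eps\omega_0\mathcal H_\eps+\frac C\eps\sum_{i\le I}\|g_i\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Put $\pi_i=\Phi'(s_i)$ and $\Phi_i^*=s_i\pi_i-\Phi(s_i)=1-\sqrt{1-\pi_i^2}$. Then $0\le\Phi_i^*\le|\pi_i|\le1$ and $\pi_i^2\le2\Phi(s_i)$. By convexity,
\begin{equation}\label{fen}
s_i\pi_j\le\Phi(s_i)+\Phi_j^*,\qquad\text{with equality for } i=j .
\end{equation}
All series below converge absolutely in $L^1(\Omega_T)$, by \eqref{Linf} and $\eps\le\mu/2$.

\medskip
\noindent{\bf Step 1 (Reactions).} Summation by parts gives
\[
\sum_{i\ge2}\phi_i\pi_iR_i=\phi_2\pi_2J_1+\sum_{i\ge2}J_i\Pi_i,\qquad \Pi_i:=\phi_{i+1}\pi_{i+1}-\phi_i\pi_i .
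\]
The first term is at most $C(g_1^2+g_2^2)$. Since $q_i\ci_{i+1}=z\ci_i$, we can write
\[
J_i=a_i\ci_i\big[c_1s_i-zs_{i+1}+(c_1-z)\big].
\]
With $\Pi_i^*=\phi_{i+1}\Phi^*_{i+1}-\phi_i\Phi_i^*$, inequality \eqref{fen} yields
\[
s_i\Pi_i\le(\phi_{i+1}-\phi_i)\Phi(s_i)+\Pi_i^*,\qquad
s_{i+1}\Pi_i\ge(\phi_{i+1}-\phi_i)\Phi(s_{i+1})+\Pi_i^* .
\]
Therefore
\begin{equation}\label{JP}
J_i\Pi_i\le a_i(\phi_{i+1}-\phi_i)(c_1v_i-q_iv_{i+1})+a_i\ci_i(c_1-z)(\Pi_i+\Pi_i^*).
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{I}, the last terms in \eqref{JP} sum to at most
\[
Cg_1\sum_{i\ge2}i\ci_i\phi_i|\pi_i|\le Cg_1\sqrt V .
\]

For the remaining terms we use $\phi_{i+1}-\phi_i=\int_i^{i+1}\eps\beta s^{-\lambda}e^{\eps s^\beta}ds$. This formula shows that, with $C_1$ independent of $i$ and $\eps$,
\[
C_1^{-1}\eps\phi_i\le a_i(\phi_{i+1}-\phi_i)\le C_1\eps\phi_i,\qquad \phi_i-\phi_{i-1}\ge e^{-\eps}(\phi_{i+1}-\phi_i).
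\]
Set $\omega_0=(\hat z-z)/(4C_1)$. After summation of \eqref{JP}, the coefficient of $v_i$ for $i>I$ is, by \eqref{I}, at most
\[
a_i(\phi_{i+1}-\phi_i)(c_1-\hat z)\le\eps\phi_i\big(C_1(c_1-z)_+-4\omega_0\big).
\]
For $i\le I$ the coefficient is bounded, and $v_i\le Cg_i^2$. Using $Cg_1\sqrt V\le\eps\omega_0V+Cg_1^2/\eps$, we arrive at
\begin{equation}\label{react}
\sum_{i\ge2}\phi_i\pi_iR_i\le\eps\big(C_1(c_1-z)_+-3\omega_0\big)V+\frac C\eps\sum_{i\le I}g_i^2 .
\end{equation}

\medskip
\noindent{\bf Step 2 (Diffusion).} Let $i\ge2$. Since $R_i$ is bounded, $c_i$ has $W^{2,1}_r$ regularity for positive times and all $r<\infty$. By convexity, $\partial_tv_i-d_i\Delta v_i\le\pi_iR_i$, and $v_i$ satisfies the Neumann condition. Identity \eqref{pot} with $\zeta=v_i$ gives $\io\Psi\Delta v_i=\eps\Lambda\io(m-\rho)v_i$. Hence, by \eqref{drift},
\[
\frac d{dt}\io\Psi v_i\le\eps\Lambda\io\big(\eta-d_1(c_1-z)_+\big)v_i+\io\Psi\pi_iR_i .
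\]
We multiply by $\phi_i$, sum over $i\geq2$ and insert \eqref{react}. Choose $\Lambda=2C_1/d_1$. As $\Psi\le2$, the terms containing $(c_1-z)_+$ then have a nonpositive sum. By \eqref{eta} and Theorem \ref{thm:alg}, there is $T_0\geq1$ such that $\Lambda\eta\le\omega_0$ on $[T_0,\infty)$. This proves \eqref{lyap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]\hfill

\noindent{\bf Step 1 (The potential is bounded).} By Theorem \ref{thm:alg} and \eqref{eta}, there is $\alpha\in(0,1)$ such that $B(T)\le CT^{1-\alpha}$ for $T\ge1$. For $T>T_0$ we can thus apply Lemma \ref{lem:lyap} with $\eps=\eps_1T^{\alpha-1}$, where $\eps_1>0$ is small and fixed. Together with \eqref{Linf} this gives $\mathcal H_\eps(T)\le C\eps^{-2}$, and hence $\sum_i\phi_i\overline{c_i}(T)\le CT^2$. Choose $N^\beta=T^{1-\alpha/2}$, so that $\eps N^\beta=\eps_1T^{\alpha/2}$. Then
\[
\tau_N(T)\le CT^2\sup_{i>N}\frac{i}{\phi_i}\le CT^2\eps^{-1/\beta}e^{-\eps N^\beta/2},
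\]
which decays faster than every power of $T$.

Next we take $\zeta=U$ in \eqref{pot}. By \eqref{ckp}, \eqref{Ubound} and Poincar\'e's inequality,
\[
\|\nabla U\|^2\le C\io|U|\big(\sqrt H+H\big)\le C\|\nabla U\|\sqrt E+CBE .
\]
Hence $\|\nabla U\|^2\le CBE$. We insert these two bounds into \eqref{eep} and use Young's inequality to find
\[
E(T)\le CT^{1-\alpha/2}D(T)+O(T^{-k})\qquad\text{for every } k .
\]
Given $k\ge1$, it follows that $D+2kt^{-2k-1}\ge\frac kt(E+t^{-2k})$ for all large $t$. Applying \eqref{gron} to $E+t^{-2k}$, we get $E(t)=O(t^{-k})$. As $k$ is arbitrary, \eqref{eta} shows that $\eta$ is integrable. Thus $B$ is bounded.

\medskip
\noindent{\bf Step 2 (Exponential decay of the entropy).} We can now fix $\eps$ so that \eqref{lyap} holds on $[T_0,\infty)$. From here on, constants may depend on this $\eps$. Write $\mathcal H=\mathcal H_\eps$ and $\mathcal S=\sum_{i\le I}\|g_i\|^2$. By \eqref{elem} and \eqref{Linf}, we have $h(c_1|z)\le Cg_1^2$ and $h(c_i|\ci_i)\le Civ_i$ for $i\ge2$. Hence
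\begin{equation}\label{EHS}
E\le C(\mathcal H+\mathcal S).
\end{equation}
Since each $c_i$ is bounded, \eqref{Dlow} and \eqref{rec} give $\|c_i-Q_iy^i\|\le C_i\sqrt D$. Conservation of mass and \eqref{ckp} then imply, for every $N\geq1$,
\[
|y-z|\le\Big|\sum_{i\le N}iQ_i(y^i-z^i)\Big|\le C_N\sqrt D+\io\sum_{i>N}ig_i\le C_N\sqrt D+C\big(E+e^{-\sigma N}\sqrt E\big).
\]
Consequently, $\mathcal S\le C_ND+C(E+e^{-2\sigma N})E$.

Let $\delta'>0$. We take $N$ large and use \eqref{EHS} and $E(t)\to0$ to obtain $\mathcal S\le C_{\delta'}D+\delta'\mathcal H$ for all large $t$. If $\delta'$ is small enough, \eqref{lyap} and \eqref{EHS} become
\[
\frac d{dt}\mathcal H\le-\eps\omega_0\mathcal H+C_2D,\qquad E\le C(\mathcal H+D),
\]
for large $t$. By \eqref{E}, the functional $\mathcal E=\mathcal H+(C_2+1)E$ is dissipated at a rate of at least $\eps\omega_0\mathcal H+D\ge\omega_1\mathcal E$, for some $\omega_1>0$. Now \eqref{gron}, and \eqref{Linf} for bounded times, give
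\[
E(t)+\io V(t)\le Ce^{-\omega_1t}\qquad\text{for all }t\ge0 .
\]

\medskip
\noindent{\bf Step 3 (Uniform convergence).} The last estimate implies $\|g_i(t)\|_1\le C\phi_i^{-1/2}e^{-\omega_1t/2}$ for $i\ge2$, and $\|g_1(t)\|_1\le Ce^{-\omega_1t/2}$. For $i\ge2$ we apply \eqref{interp} to $u=\pm(c_i-\ci_i)$ with $M=Ci^{p+1}$. Since $\phi_i$ grows faster than every power of $i$,
\[
\sum_{i\ge2}i\|g_i(t)\|_\infty\le Ce^{-\omega_1t/(n+2)}\qquad\text{for }t\ge1 .
\]
In particular $\rho$, and hence $R_1$, is uniformly bounded for $t\ge1$. So \eqref{interp} also applies to $\pm(c_1-z)$ for $t\ge2$, while $c_1$ is bounded for $t\le2$. The theorem follows with $\omega=\omega_1/(n+2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:ex}: existence of global solutions}\label{sec:ex}

For $k\ge2$, we replace $W_{ij}$ in \eqref{S} by
\[
W_{ij}^k=\frac{1_{\{i+j\le k\}}}{1+\rho/k}\,W_{ij}.
\]
We prescribe the data $c^k_{i,0}=P_{1/k}c_{i,0}+k^{-3}$ for $i\le k$, and put $c_i^k=0$ for $i>k$. These data converge to $(c_{i,0})$ in $X$, and their mass densities converge to $\rho_0$ in $L^2(\Omega)$. The resulting finite system is quasi-positive and has nonlinearities of linear growth. It therefore has a global classical solution $c^k$, with $c^k_i>0$ for $i\le k$.

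This solution satisfies \eqref{M}. It also satisfies \eqref{E} with equality, with $W^k_{ij}$ in place of $W_{ij}$ in $D$. By \eqref{elem}, the entropy density is continuous with respect to the norm $\sum_ii|c_i|$ and is at most $C(1+\rho^{3/2})$. Hence the initial entropies converge. The proofs of Lemmas \ref{lem:dual} and \ref{lem:tail} apply without change, and give
\begin{equation}\label{unif}
\sup_k\int_{\Omega_T}\Big(\rho^kw^k+\sum_id_i\big|\nabla\sqrt{c_i^k}\big|^2\Big)<\infty,\qquad\lim_{N\to\infty}\ \sup_k\ \sup_{t\le T}\ \tau_N^k(t)=0 .
\end{equation}
For fixed $i$, the functions $c^k_i$ are thus bounded in $L^2(\Omega_T)$, and the reaction terms $R_i^k$ are bounded in $L^1(\Omega_T)$. The solution operator of the heat equation is compact from $L^1(\Omega)\times L^1(\Omega_T)$ to $L^1(\Omega_T)$, see \cite{Pie10}. Using the tail bound in \eqref{unif}, we find a subsequence and a limit $c$ such that $\sum_ii|c^k_i-c_i|\to0$ almost everywhere and in $L^1(\Omega_T)$, for every $T$. In particular, $(\rho^k)$ is uniformly integrable and $R^k_i\to R_i(c)$ almost everywhere.

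We show that $(R_i^k)_k$ is uniformly integrable by the induction on $i$ from \cite{LM02a}. Split $R_i^k=R_i^{k,+}-R_i^{k,-}$ into its gain and loss terms. We have
\[
R_i^{k,+}\le C_i\rho^k+\sum_{j<i}R_j^{k,-},
\]
so the gain term is uniformly integrable if the loss terms of smaller index are. On $\{c_i^k\le M\}$ we have $R_i^{k,-}\le C_i(1+M)\rho^k$. On the complement, Kato's inequality gives
\[
\int_{\Omega_T\cap\{c_i^k>M\}}R_i^{k,-}\le\io(c^k_{i,0}-M)_++\int_{\Omega_T\cap\{c_i^k>M\}}R_i^{k,+},
\]
and the right hand side tends to $0$ as $M\to\infty$, uniformly in $k$. This completes the induction.

By Vitali's theorem, $R_i^k\to R_i(c)$ in $L^1(\Omega_T)$. Hence $c_i^k\to c_i$ in $C([0,T];L^1(\Omega))$, and Duhamel's formula holds in the limit. By \eqref{unif}, $c^k\to c$ in $C([0,T];X)$, which gives \eqref{M}. Fatou's lemma gives $\rho w\in L^1(\Omega_T)$.

It remains to verify \eqref{E}. Its left hand side is lower semicontinuous under these convergences. So it suffices to show that $E[c^k]\to E[c]$ in $L^1(0,T)$, and to pass to a subsequence which converges at almost every time. Each summand of $E$ converges in $L^1(0,T)$, because $c_i^k$ is bounded in $L^2(\Omega_T)$. For the tail, \eqref{elem} and \eqref{lsi}, with $\delta d_i$ in place of $\delta$, yield
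\[
\sum_{i>N}\io h(c_i^k|\ci_i)\le\delta\sum_id_i\big\|\nabla\sqrt{c_i^k}\big\|^2+C_\delta\,\tau_N^k+\sum_{i>N}\ci_i .
\]
By \eqref{unif}, the time integral of the right hand side is small, uniformly in $k$, if we first choose $\delta$ small and then $N$ large. This proves Theorem \ref{thm:ex}. \qed

\end{document}
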